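\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multiplicities of Severi Strata of Plane Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Severi strata $S_k$ of a plane curve singularity are the loci, in the base of a versal deformation, of curves with $\delta$-invariant at least $k$. Their multiplicities have been expected to equal the BPS numbers defined by the Hilbert schemes of points of the singularity. This equality is shown to hold for all $k$ if and only if the singularity is simple. The multiplicity of $S_2$ is determined for every singularity, and it is shown not to be a topological invariant.
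\end{abstract}

\maketitle

\section{Introduction}

Let $\OO=\C\{x,y\}$, let $\mm$ be its maximal ideal, and let $C$ be the curve germ defined by a reduced element $f\in\mm^2$. We write $m$ for the multiplicity of $C$, $b$ for its number of branches, $\delta$ for its $\delta$-invariant and $\mu=2\delta+1-b$ for its Milnor number. This paper compares two sequences of integers attached to $C$.

The first comes from the base of a versal deformation. For $0\le k\le\delta$, the \emph{Severi stratum} $S_k$ is the set of parameters for which the $\delta$-invariants of the singular points of the fiber add up to at least $k$. It has codimension $k$. Let $M_k$ be the multiplicity of the reduced germ $S_k$ at the origin. Versal deformations differ by smooth factors, so $M_k$ depends only on $C$.

The second comes from the Hilbert schemes $\Hilb^j(C)$ of ideals of colength $j$ in $\OO/(f)$. The \emph{BPS numbers} $N_k$ are defined by
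\begin{equation}\label{E:bps}
(1-q)^{1-\mu}\sum_{j\ge0}\chi(\Hilb^j(C))\,q^j=\sum_{k\ge 0}N_k\,T^k,
\qquad T=\frac{q}{(1-q)^2}.
\end{equation}
They vanish for $k>\delta$ (see \cite[Appendix B]{PT} and \cite[Corollary 10]{Shende}). By Maulik's proof \cite{Maulik} of the Oblomkov--Shende conjecture, they are coefficients of the HOMFLY polynomial of the link of $C$.

The identity
\begin{equation}\label{E:shende}
M_k=N_k\qquad(0\le k\le\delta)
\end{equation}
is the main result stated by V.~Shende in \cite{Shende}. T.~Su, B.~Xie and C.~Yu \cite[Section 1]{SXY} report that Shende has since pointed out a gap in the proof, Lemma 18 of \cite{Shende} being incorrect as stated, and that no counterexample to \eqref{E:shende} is known. We settle the question for every singularity. Recall that the \emph{simple} singularities are those of types $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$.

\begin{theorem}\label{T:main}
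The identity $M_k=N_k$ holds for all $k$ if and only if $C$ is simple. If $m\ge4$, then $M_2\ge N_2+2$. If $m=3$ and $C$ is not simple, then $M_3\ge N_3+3$.
\end{theorem}

In codimension two we find the exact correction. For $F=\sum a_{ij}x^iy^j$ in $\mm^2$, form the divided difference
\begin{equation}\label{E:phi}
\varphi_F(s,e_1,e_2)=\frac{F(s,y_1)-F(s,y_2)}{y_1-y_2}
=\sum_{i\ge0,\ j\ge1}a_{ij}\,s^i\,h_{j-1}(y_1,y_2).
\end{equation}
Here $h_r$ is the complete symmetric polynomial, and we regard $\varphi_F$ as a power series in $s$, $e_1=y_1+y_2$ and $e_2=y_1y_2$. Let $\lambda(C)$ be the least value of the Milnor number $\mu(\varphi_F)$ as $F$ ranges over the generators of the ideal $(f)$ and $(x,y)$ ranges over all systems of local coordinates.

\begin{theorem}\label{T:two}
If $\delta\ge2$, then
\[
N_2=\binom{\mu-1}{2}\qquad\text{and}\qquad M_2=\binom{\mu-1}{2}+\lambda(C).
\]
Moreover $\lambda(C)\ge\frac12(m-2)^2(m-3)$, with equality if $m\le3$ or if $C$ has $m$ distinct tangent lines.
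\end{theorem}

Thus an ordinary quadruple point has $M_2=30$ and $N_2=28$. The next theorem shows that \eqref{E:shende} cannot be repaired by using some other invariant of the link.

\begin{theorem}\label{T:top}
Let $n\ge9$ and $3n/4<j\le n-2$. The germs $y^4+x^n$ and $y^4+x^n+x^jy$ have the same embedded topological type. Their values of $M_2$ are, respectively,
\[
\binom{3n-4}{2}+n-2\qquad\text{and}\qquad\binom{3n-4}{2}+j-1 .
\]
\end{theorem}

Finally, the identity can fail in any codimension greater than one.

\begin{theorem}\label{T:modal}
If $C$ is simple, unimodal or bimodal in Arnold's classification, then $M_k\ge N_k$ for all $k$. For each $k\ge2$, the germ $x^4+x^2y^2+y^{2k}$ has $M_k>N_k$.
\end{theorem}

To prove these theorems, we restrict the relative Hilbert schemes of a versal family to a general $k$-dimensional linear subspace of the base. In each case that we need, the restrictions have only isolated singular points, and $M_k-N_k$ is the sum of their Milnor numbers. Sections 2 and 3 set up the family and identify the ideals that control these singular points. Section 4 proves the formula for $M_k-N_k$. Sections 5, 6 and 7 apply it to $S_2$, to $S_3$ and to singularities of small modality, respectively.

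Several cases of \eqref{E:shende} were known independently of the gap. The case $k=1$ is the classical fact that the discriminant has multiplicity $\mu$. The case $k=\delta$ is a theorem of Fantechi, G\"ottsche and van Straten \cite{FGS}. The simple singularities are worked out in \cite{Shende} in terms of Dynkin diagrams, so the new part of Theorem~\ref{T:main} is the failure for all other singularities. As recalled in \cite{SXY}, G\"ottsche and Shende \cite[Theorem 47]{GS} identify $N_k$ with the local Euler obstruction of $S_k$; we will not use this. Plane sections of the discriminant were studied by Iversen and L\^e \cite{IL} and by Teissier \cite{Teissier}, and Pham \cite{Pham} showed that the discriminant can change along an equisingular family.

The method of counting nodal curves by Euler characteristics of relative Hilbert schemes is due to Kool, Shende and Thomas \cite{KST} and to Shende \cite{Shende}. Section 4 follows the argument of \cite{Shende}, but does not assume that the restricted Hilbert schemes are smooth.

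\begin{remark}
We index by codimension. In \cite{SXY}, our $S_k$ and $N_k$ are written $V_{\delta-k}$ and $n_{\delta-k}(C,0)$.
\end{remark}

\section{Families of Plane Curves}

It is convenient to use a projective model. Let $d\ge\max(\mu,\delta)$ be any sufficiently large integer. By finite determinacy and Bertini's theorem, we may assume that $f$ is a polynomial of degree $d$ whose curve in $\PP^2$ is smooth away from the origin. Let $V$ be the space of polynomials of degree at most $d$, identified with $H^0(\PP^2,\OO_{\PP^2}(d))$. For $g\in V$, let $C_g\subset\PP^2$ be the zero scheme of $f+g$. Let $U\subset V$ be the open set where $C_g$ is a reduced curve.

Since $V$ maps onto $\OO/(f,f_x,f_y)$, the family $\{C_g\}$ induces a versal deformation of $C$ at $g=0$. We may therefore take
\[
S_k=\Big\{g\in U:\ \sum_{P}\delta(C_g,P)\ge k\Big\}.
\]
Call a curve \emph{$k$-nodal} if it has $k$ ordinary nodes and no other singular points. Near $0$, the set $S_k$ is closed of pure codimension $k$, and the $k$-nodal curves form a dense Zariski open subset of it \cite{DH}.

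Write $C_g^{[j]}$ for the Hilbert scheme of $j$ points on $C_g$. The following lemma is taken from \cite{KST,PT,Shende}; we include the short proof.

\begin{lemma}\label{L:count}
There are integers $c_{kj}$, with $c_{kk}=1$, such that the function
\[
n_k(g)=\sum_{j=0}^k c_{kj}\,\chi(C_g^{[j]})\qquad(g\in U)
\]
equals $N_k$ at $g=0$, vanishes outside $S_k$, and equals $1$ when $C_g$ is $k$-nodal.
\end{lemma}

\begin{proof}
Let $p=\binom{d-1}{2}$. Define $n_k(g)$ by
\[
(1-q)^{2-2p}\sum_j\chi(C_g^{[j]})\,q^j=\sum_k n_k(g)\,T^k .
\]
As $T=q+O(q^2)$, this has the required form. The smooth locus of $C_g$ has Euler characteristic $e=2-2p+\sum_P(\mu(C_g,P)-1)$, the sum being over the singular points. Subschemes of the smooth locus contribute a factor $(1-q)^{-e}$ to $\sum_j\chi(C_g^{[j]})q^j$. Hence $\sum_kn_k(g)T^k$ is the product of the series \eqref{E:bps} over the singular points of $C_g$. The factor at $P$ is a polynomial of degree at most $\delta(C_g,P)$, and the factor at a node is $1+T$.
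\end{proof}

We also need a standard estimate for Milnor numbers (cf. \cite[\S12]{AGV}).

\begin{lemma}\label{L:weights}
Give $z_1,\ldots,z_r$ positive integer weights $w_1,\ldots,w_r$. Suppose that every monomial of $h\in\C\{z_1,\ldots,z_r\}$ has weight at least $a$, where $a>w_i$ for all $i$. Then
\[
\mu(h)\ge\prod_{i=1}^r\frac{a-w_i}{w_i}.
\]
Equality holds if the part of $h$ of weight $a$ has no critical point other than $0$.
\end{lemma}

\begin{proof}
Substitute $z_i=\zeta_i^{w_i}$ in the partial derivatives of $h$. This multiplies the colength of the ideal they generate by $\prod w_i$, and the $i$th derivative acquires order at least $a-w_i$. An intersection multiplicity is at least the product of the orders, with equality when the initial forms have no common zero other than $0$.
\end{proof}

\section{The Ideals $A(I)$}

For $j\le\delta$, set
\[
\HH_j=\{(g,Z)\in U\times(\PP^2)^{[j]}:\ Z\subset C_g\},
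\]
and let $\pi_j:\HH_j\to U$ be the projection. It is proper, with fibers $C_g^{[j]}$. Since $d\ge j$, the space $V$ maps onto $H^0(\OO_Z(d))$ for every $Z$ of length $j$. So $\HH_j$ is open in an affine bundle over the smooth variety $(\PP^2)^{[j]}$. It is smooth of dimension $\dim V+j$.

For an ideal $I\subseteq\OO$ of finite colength containing $f$, define
\[
A(I)=\{h\in\OO:\ h+I=\theta(f)\text{ for some }\theta\in\Hom_\OO(I,\OO/I)\}.
\]
This is an ideal containing $I$.

\begin{lemma}\label{L:image}
Let $(0,Z)\in\HH_j$, and let $I\subseteq\OO$ be the ideal of $Z$ at the origin. A subspace $D\subseteq V$ is transverse to $\pi_j$ at $(0,Z)$ if and only if $D+A(I)=\OO$.
\end{lemma}

\begin{proof}
The tangent space to $\HH_j$ consists of the pairs $(h,\theta)\in V\oplus\Hom(I_Z,\OO_Z)$ with $h|_Z=\theta(f)$. At a point of $Z$ where $C_0$ is smooth, the ideal of $Z$ is a complete intersection having $f$ as one of its two generators. There $\theta(f)$ is arbitrary. So the image of $d\pi_j$ is $V\cap A(I)$. The lemma follows because $V$ maps onto $\OO/A(I)$.
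\end{proof}

\begin{lemma}\label{L:fitting}
Let $I\subset\OO$ be a proper ideal of finite colength containing $f$.
\begin{enumerate}
\item $A(I)$ is the first Fitting ideal of the $\OO$-module $I/(f)$. In particular, it depends only on the isomorphism class of this module.
\item If $I$ has two generators, then $A(I)=I$ if and only if $f\in I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hilbert--Burch theorem, $I$ is generated by the signed maximal minors $\Delta_1,\ldots,\Delta_r$ of an $(r-1)\times r$ matrix $Q$ whose rows generate the relations among the $\Delta_i$. Write $f=\sum a_i\Delta_i$, and let $P$ be the matrix obtained by appending the row $(a_1,\ldots,a_r)$ to $Q$. Then $P$ presents $I/(f)$, so $\Fitt_1(I/(f))$ is generated by the cofactors of $P$. The cofactors of the last row generate $I$.

The first-order deformations of $I$ are exactly the ideals of maximal minors of the matrices $Q+\epsilon Q'$ (Schaps; see \cite[\S8]{Hartshorne}). The homomorphism $\theta$ attached to $Q'$ sends $\Delta_i$ to its derivative in the direction $Q'$. Hence $\theta(f)=\sum a_i\theta(\Delta_i)$ is the sum of the entries of $Q'$, each multiplied by the corresponding cofactor of $P$. Since $Q'$ is arbitrary, this proves (1).

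In (2), the module $I/I^2$ is free over $\OO/I$. So every $\theta$ kills $f$ exactly when $f\in I^2$.
\end{proof}

\section{Linear Sections}

Fix $1\le k\le\delta$. Call a $k$-dimensional subspace $D\subset V$ \emph{admissible} if
\begin{enumerate}
\item $D$ meets the tangent cone of $S_k$ at $0$ only in the origin; and
\item for each $j\le k$, $D$ is transverse to $\pi_j$ at every point of $\pi_j^{-1}(D\setminus\{0\})$.
\end{enumerate}
A general $D$ is admissible. The first condition is general because $S_k$ has codimension $k$. The second follows from the Kleiman--Bertini theorem, applied to the map $\HH_j\setminus\pi_j^{-1}(0)\to\PP(V)$.

No such argument applies over $0$, which lies in every $D$. Call an ideal $I\ni f$ of colength at most $k$ \emph{critical} for $D$ if $D+A(I)\ne\OO$. Note that an ideal with $D+I=\OO$ is not critical.

\begin{theorem}\label{T:compare}
Let $D$ be admissible. Suppose that there are finitely many critical ideals, and that each critical ideal $I$ has colength $k$ and satisfies $\dim\OO/(D+A(I))=1$. Then $\pi_k^{-1}(D)$ has an isolated hypersurface singularity at each critical ideal $I$, with Milnor number $\mu_I\ge1$, and
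\[
M_k=N_k+\sum_{I\text{ critical}}\mu_I .
\]
\end{theorem}

\begin{proof}
By admissibility and Lemma~\ref{L:image}, $D$ is everywhere transverse to $\pi_j$ for $j<k$. It is transverse to $\pi_k$ except at the critical ideals.

Let $B\subset D\cap U$ be a small closed ball about $0$ with $B\cap S_k=\{0\}$. By Sard's theorem, we may choose its radius so that $\partial B$ is transverse to each map $\pi_j^{-1}(D)\to D$, $j\le k$. Let $v\in V$ be general. For small $t\in\C$, put
\[
X_j^t=\pi_j^{-1}(tv+B).
\]
These are compact semialgebraic sets. Integration with respect to Euler characteristic gives
\begin{equation}\label{E:fubini}
\sum_{j=0}^kc_{kj}\,\chi(X_j^t)=\int_{tv+B}n_k\,d\chi .
\end{equation}

For $t=0$, the right side is $N_k$ by Lemma~\ref{L:count}. By the first condition of admissibility, the projection $(S_k,0)\to(V/D,0)$ is finite of degree $M_k$. The image of the line $\C v$ is contained neither in its branch locus nor in the image of the set of curves in $S_k$ that are not $k$-nodal. So for small $t\ne0$, the ball $tv+B$ meets $S_k$ in exactly $M_k$ points, all of them $k$-nodal. The right side of \eqref{E:fubini} is then $M_k$. Therefore
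\begin{equation}\label{E:difference}
M_k-N_k=\sum_{j=0}^kc_{kj}\bigl(\chi(X_j^t)-\chi(X_j^0)\bigr).
\end{equation}

For $j<k$, Ehresmann's theorem for manifolds with boundary shows that $X_j^t$ and $X_j^0$ are diffeomorphic. For $j=k$, the general vector $v$ spans $\OO/(D+A(I))$ for every critical $I$. So $\pi_k^{-1}(D\oplus\C v)$ is smooth of dimension $2k+1$ along $X_k^0$. On this manifold, $t$ is a holomorphic function whose critical points in $X_k^0$ are the critical ideals, and its restriction to the boundary is a submersion. In passing from $X_k^0$ to $X_k^t$, a contractible neighborhood of each critical point is replaced by a Milnor fiber. That fiber has Euler characteristic $1+(-1)^{2k}\mu_I$ \cite{Milnor}. Thus $\chi(X_k^t)-\chi(X_k^0)=\sum\mu_I$. Since $c_{kk}=1$, the theorem follows from \eqref{E:difference}.
\end{proof}

\begin{example}\label{Ex:one}
For $k=1$, a general $D$ is spanned by a unit, so no ideal is critical. We recover $M_1=N_1$.
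\end{example}

\section{The Stratum $S_2$}

Assume in this section that $\delta\ge2$. A general plane in $V$ has the form $D=\langle u,ux\rangle$, where $u$ is a unit of $\OO$ and $x$ belongs to a system of local coordinates $(x,y)$. These need not be the affine coordinates of Section 2.

\begin{lemma}\label{L:two}
If $D=\langle u,ux\rangle$ is admissible and $F=f/u$, then $M_2=N_2+\mu(\varphi_F)$.
\end{lemma}

\begin{proof}
The elements $1$ and $x$ span $\OO/I$ for every ideal $I$ of colength at most two except $I_0=(x,y^2)$, where they span a hyperplane. So $I_0$ is the only possible critical ideal, and Theorem~\ref{T:compare} applies.

Near $I_0$, the Hilbert scheme of two points in the plane has coordinates $(s,w,e_1,e_2)$, corresponding to the ideals
\[
(x-s-wy,\ y^2-e_1y+e_2).
\]
Let $R_0+R_1y$ be the remainder of $F(s+wy,y)$ on division by $y^2-e_1y+e_2$. The curves parametrized by $D$ have local equations $F+\alpha+\beta x$. So $\pi_2^{-1}(D)$ is defined near $I_0$ by
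\[
R_0+\alpha+\beta s=0,\qquad R_1+\beta w=0 .
\]
The first equation eliminates $\alpha$. At $w=0$ the coefficient $R_1$ is the divided difference \eqref{E:phi}, so $R_1=\varphi_F+wR'$ for some $R'$. With $\beta'=\beta+R'$, the second equation becomes
\[
\varphi_F(s,e_1,e_2)+\beta'w=0 .
\]
This hypersurface has Milnor number $\mu(\varphi_F)$. If $I_0$ is not critical, then the hypersurface is smooth and $\mu(\varphi_F)=0$. The lemma follows in either case.
\end{proof}

\begin{example}\label{Ex:quartic}
Let $F=y^4+ax^2y^2+cx^3y+c'x^4$. Then
\[
\varphi_F=e_1\,(e_1^2-2e_2+as^2)+cs^3 .
\]
When $c\ne0$, this is a singularity of type $A_2$. Its Milnor number is the difference between $30$ and $28$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Since $f\in\mm^2$, the schemes $\Hilb^1(C)$ and $\Hilb^2(C)$ are a point and a projective line. The left side of \eqref{E:bps} therefore begins
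\[
1+\mu q+\Bigl(\binom{\mu}{2}+\mu+1\Bigr)q^2 .
\]
As $T=q+2q^2+\cdots$, we get $N_1=\mu$ and $N_2=\binom{\mu-1}{2}$.

Lemma~\ref{L:two} shows that $\lambda=\lambda(C)$ is finite and at most $M_2-N_2$. For the reverse inequality, note that $\mu(\varphi)\le\lambda$ is a Zariski open condition on the $(\lambda+1)$-jet of $\varphi$. By \eqref{E:phi}, this jet of $\varphi_{f/u}$ depends only on the $(2\lambda+3)$-jets of $u$, $x$ and $y$. The condition holds for some choice of $u$, $x$ and $y$, by the definition of $\lambda$. We are free to take $d\ge2\lambda+3$. The condition then holds for a general plane $\langle u,ux\rangle\subset V$ and a suitable $y$. Lemma~\ref{L:two} now gives $M_2-N_2\le\lambda$.

It remains to estimate $\lambda$. Suppose first that $m\le3$, and choose coordinates with $a_{0m}\ne0$. The linear part of $\varphi_F$ is $a_{11}s+a_{02}e_1-a_{03}e_2$, which is nonzero. So $\lambda=0$.

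Now let $m\ge4$. Give $s,e_1,e_2$ the weights $1,1,2$. For any equation $F$ and any coordinates, every monomial of $\varphi_F$ has weight at least $m-1$. Lemma~\ref{L:weights} gives $\lambda\ge\frac12(m-2)^2(m-3)$.

Suppose finally that the initial form $G$ of $F$ is squarefree. The projective curve $G(x,y)=z^m$ is smooth, so it has finitely many bitangents and inflectional tangents. After a general linear change of coordinates, none of these is a line $x=\mathrm{const}$, and $G(0,1)\ne0$. By Lemma~\ref{L:weights}, it suffices to show that $\varphi_G$ has no critical point other than $0$. Put $Q=y^2-e_1y+e_2$ and write
\[
G(s,y)=R_0+\varphi_G\,y+QH .
\]
Differentiating with respect to $e_2$ and $e_1$ gives the congruences
\[
H\equiv-\partial_{e_2}R_0-(\partial_{e_2}\varphi_G)\,y,\qquad
yH\equiv\partial_{e_1}R_0+(\partial_{e_1}\varphi_G)\,y\pmod Q .
\]
At a critical point of $\varphi_G$, the first says that $H$ is congruent to a constant, and the second says that this constant is zero. Also $\varphi_G=0$ there, by Euler's identity. Hence $Q^2$ divides $G(s,y)-R_0$.

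If $s\ne0$, then $R_0\ne0$ because $G(s,y)$ is squarefree. By homogeneity we may take $R_0=1$. The line $x=s$ is then a bitangent or an inflectional tangent of $G=1$, which we have excluded. So $s=0$, and $Q^2$ divides $G(0,1)y^m-R_0$. This forces $R_0=0$ and $Q=y^2$, that is, $e_1=e_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
Let $f=y^4+x^n+\tau x^jy$. For the weights $4$ and $n$ of $x$ and $y$, the last term has weight greater than $4n$. So $\mu=3n-3$ for all $\tau$, and the embedded topological type does not depend on $\tau$. Set $\nu=j$ if $\tau\ne0$, and $\nu=n-1$ if $\tau=0$. By Theorem~\ref{T:two} and Lemma~\ref{L:two}, we must show that $\mu(\varphi_F)=\nu-1$ for a general plane $\langle u,uX\rangle$. We may assume that $u(0)=1$ and $X\equiv x+\kappa y\pmod{\mm^2}$ with $\kappa\ne0$.

Use the coordinates $(X,y)$, with weights $4$ and $n$, and split each series into its even and odd parts with respect to $y$. Dots will denote terms of higher weight. The even and odd parts of $x$ are $X+\cdots$ and $-\kappa y+\cdots$. So the odd part of $x^n$ is $-n\kappa X^{n-1}y+\cdots$, of weight $5n-4$. The odd part of $x^jy$ is $X^jy+\cdots$, of weight $4j+n<5n-4$. The odd part of $1/u$ has weight at least $n$, so its product with $f$ has weight at least $5n$. It follows that $F=f/u$ has
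\[
F_{\mathrm{even}}=y^4+X^n+\cdots,\qquad F_{\mathrm{odd}}=cX^\nu y+\cdots,\qquad c\ne0 .
\]

Give $s,e_1,e_2$ the weights $4,n,2n$. The divided difference of $F_{\mathrm{even}}$ is $e_1E$, where
\[
E=\frac{F_{\mathrm{even}}(s,y_1)-F_{\mathrm{even}}(s,y_2)}{y_1^2-y_2^2}=e_1^2-2e_2+\cdots .
\]
Thus $(s,e_1,E)$ is a coordinate system, and the weights $4,n,2n$ on it define the same filtration. In these coordinates,
\[
\varphi_F=e_1E+cs^\nu+(\text{terms of weight greater than }4\nu).
\]
Now raise the weight of $E$ from $2n$ to $4\nu-n$. The terms in parentheses still have weight greater than $4\nu$, and $e_1E+cs^\nu$ becomes homogeneous of weight $4\nu$. Lemma~\ref{L:weights} gives $\mu(\varphi_F)=\nu-1$.
\end{proof}

\begin{example}
The branches $y^4+x^9$ and $y^4+x^9+x^7y$ both have the $(4,9)$ torus knot as their link, and both have $N_2=253$. Their values of $M_2$ are $260$ and $259$.
\end{example}

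\section{The Stratum $S_3$}

A reduced germ fails to be simple exactly when $m\ge4$, or $m=3$ and $f\in(y,x^2)^3$ in some coordinates \cite[II.8]{BHPV}. Theorem~\ref{T:two} detects the first case. For the second we go one codimension further.

\begin{theorem}\label{T:three}
If $m=3$ and $C$ is not simple, then $M_3\ge N_3+3$.
\end{theorem}

\begin{proof}
A triple point has $\delta\ge3$. A general three-dimensional subspace of $V$ is admissible and has the form $D=\langle u,ux,uy\rangle$, where $u$ is a unit and $(x,y)$ are local coordinates. Linear changes of $(x,y)$ do not affect $D$. The ideal $(y,x^2)=(y)+\mm^2$ depends only on the linear part of $y$. So we may assume that $F=f/u$ lies in
\begin{equation}\label{E:J}
(y,x^2)^3=(y^3,\ x^2y^2,\ x^4y,\ x^6).
\end{equation}
In particular, the cubic part of $F$ is a nonzero multiple of $y^3$.

We first find the critical ideals. No ideal containing $\mm^2$ is critical. Every other ideal of colength at most three has the form $I=(y'-\kappa x'^2,\ x'^3)$, where $(x',y')$ is a linear change of $(x,y)$. If $\kappa\ne0$, then $D+I=\OO$. If $\kappa=0$, then $D+I$ has codimension one, and $x'^2$ spans a complement. Every ideal that strictly contains $I$ contains $x'^2$. So $I$ is critical exactly when $A(I)=I$. By Lemma~\ref{L:fitting}, this means that
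\[
F\in I^2=(y'^2,\ x'^3y',\ x'^6).
\]
This forces $y'^2$ to divide the cubic part of $F$, so that $I=(y,x^3)$. Conversely, \eqref{E:J} is contained in $(y,x^3)^2$. Hence $I_0=(y,x^3)$ is the unique critical ideal, and Theorem~\ref{T:compare} gives $M_3=N_3+\mu_{I_0}$.

Near $I_0$, the Hilbert scheme of three points is parametrized by the ideals
\[
(y-s-wx-\kappa x^2,\ x^3-e_1x^2+e_2x-e_3).
\]
Let $R_2$ be the coefficient of $x^2$ in the remainder of $F(x,s+wx+\kappa x^2)$ on division by the cubic. Three equations express that $F+\alpha+\beta x+\gamma y$ lies in the ideal. Two of them eliminate $\alpha$ and $\beta$, and the third is $R_2+\gamma\kappa=0$. As in Lemma~\ref{L:two}, we conclude that $\mu_{I_0}=\mu(\psi)$, where $\psi=R_2|_{\kappa=0}$.

Give $x$ and $y$ the weights $1$ and $2$, and give $s,w,e_1,e_2,e_3$ the weights $2,1,1,2,3$. By \eqref{E:J}, every monomial of $F$ has weight at least $6$. So every monomial of $\psi$ has weight at least $4$. Lemma~\ref{L:weights} gives $\mu(\psi)\ge1\cdot3\cdot3\cdot1\cdot\frac13=3$.
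\end{proof}

\section{Singularities of Small Modality}

Let $R=\OO/(f)$, and let $\tilde R$ be its normalization. Let $\mathcal B$ be the set of $R$-submodules $M\subseteq\tilde R$ with $\tilde RM=\tilde R$. Each such $M$ contains the conductor $\mathfrak c$, so $\mathcal B$ is a variety of subspaces of $\tilde R/\mathfrak c$. The unit group of $\tilde R/\mathfrak c$ acts on $\mathcal B$. Its orbits are the isomorphism classes of torsion-free $R$-modules of rank one, which include the modules $I/(f)$. We use two classification results.
\begin{enumerate}
\item[(a)] If $C$ is simple, there are finitely many orbits (Greuel and Kn\"orrer \cite{GK}).
\item[(b)] If $C$ is unimodal or bimodal, the orbits depend on at most one parameter. That is, for each $i$, the union of the $i$-dimensional orbits has dimension at most $i+1$ (Schappert \cite{Schappert}; see also Drozd and Greuel \cite{DG}).
\end{enumerate}

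\begin{theorem}\label{T:criterion}
Let $C$ be simple, unimodal or bimodal, and let $1\le k\le\delta$. Then $M_k\ge N_k$. Equality holds if and only if only finitely many ideals $I\ni f$ of colength $k$ satisfy $A(I)=I$.
\end{theorem}

\begin{proof}
For $j\le k$, let $\mathcal A_j$ be the set of ideals of colength $j$ that have the form $A(I)$. Intersecting with $V$, we view $\mathcal A_j$ inside the Grassmannian of subspaces of codimension $j$ in $V$. Fitting ideals commute with base change, so $M\mapsto\Fitt_1(M)+\mm^{k+1}$ is a constructible map on $\mathcal B$. It is constant on orbits. By Lemma~\ref{L:fitting}, together with (a) and (b), the closure of $\mathcal A_j$ has dimension at most one.

Fix a subspace $W\subset V$ of codimension $j$. Among the $k$-dimensional subspaces $D$, those with $D+W\ne V$ form a set of codimension $k-j+1$. When $j=k$, those with $\dim V/(D+W)\ge2$ form a set of codimension at least $4$. A general $D$ therefore maps onto $\OO/A$ for every $A\in\mathcal A_j$ with $j<k$, and for all but finitely many $A\in\mathcal A_k$. In the exceptional cases the cokernel has dimension one.

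If $I$ is critical for such a $D$, then $A(I)$ has colength $k$. Since $I\subseteq A(I)$ and $I$ has colength at most $k$, we get $I=A(I)$. So Theorem~\ref{T:compare} applies. It gives $M_k\ge N_k$, with equality exactly when no ideal is critical.

Let $\mathcal I$ be the set of ideals $I\ni f$ of colength $k$ with $A(I)=I$. If $\mathcal I$ is finite, a general $D$ is complementary to each of its members, and no ideal is critical. Suppose that $\mathcal I$ is infinite. It is closed in $\Hilb^k(C)$, being the locus where $d\pi_k$ has the largest possible corank $k$. So it contains a complete curve. The condition $D+I\ne\OO$ is a hyperplane section in the Pl\"ucker embedding, and it must meet this curve. Any point of the intersection is a critical ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:modal}]
The inequality is part of Theorem~\ref{T:criterion}, the case $k=0$ being trivial. The germ $f=x^4+x^2y^2+y^{2k}$ is unimodal, of type $T_{2,4,2k}$, and has $\delta=k+4$. For $c\in\C$, the ideals
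\[
I_c=(x+cy^{k-1},\ y^k)
\]
are distinct and have colength $k$. Each contains $x^2$, $xy$ and $y^k$, so $f\in I_c^2$. By Lemma~\ref{L:fitting}, $A(I_c)=I_c$. Hence $M_k>N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $C$ is simple, then (a) and Lemma~\ref{L:fitting} show that there are only finitely many ideals $A(I)$. Theorem~\ref{T:criterion} gives $M_k=N_k$ for $k\ge1$, and $M_0=N_0=1$. If $C$ is not simple, then $m\ge3$. For $m\ge4$, Theorem~\ref{T:two} gives $M_2-N_2\ge2$. For $m=3$, apply Theorem~\ref{T:three}.
\end{proof}

\section{Further Notes and a Conjecture}

\begin{remark}
The identity of \cite{Shende} is also stated for an integral projective curve with planar singularities, in a family that is versal at all of its singular points. In that setting, $\sum M_kT^k$ and $\sum N_kT^k$ are the products of the corresponding local polynomials \cite[Section 1]{SXY}. Consider the two local polynomials at a non-simple point. By Example~\ref{Ex:one} and Theorems~\ref{T:two} and~\ref{T:three}, the first coefficient at which they differ has $M_k>N_k$. These lowest-order differences cannot cancel in a product. So the global identity holds for all $k$ if and only if every singular point of the curve is simple.
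\end{remark}

\begin{remark}
The value $M_2=30$ agrees with a classical count that does not involve Hilbert schemes. Let $F$ be a general binary quartic. The discriminant of the family $F+\alpha+\beta x$ is the image of the three lines $F_y=0$. It has three branches of type $(t^3,t^4)$, meeting pairwise with multiplicity $12$, so its $\delta$-invariant is $45$. A general perturbation smooths the triple point of $F_y=0$, leaving $45-3=42$ nodes and cusps in the image. The cusps are the $3\cdot4=12$ common zeros of $F_y$ and the Hessian. The remaining $30$ points are nodes, and they correspond to the $2$-nodal curves.
\end{remark}

\begin{remark}
We conjecture that $M_k\ge N_k$ for every reduced plane curve singularity and every $k$. We have proved this for $k\le2$, for $k=3$ when $m\le3$, and for all $k$ when the modality is at most two. In general the critical ideals need not be isolated, and terms with $j<k$ may contribute to \eqref{E:difference}. Our argument does not determine the sign of $M_k-N_k$ in that situation.
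\end{remark}

\end{document}
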